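# Sharp decay rates for optimal local approximation spaces of parabolic problems with rough coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schleuß and Smetana showed that optimal local space-time approximation spaces for parabolic equations with $L^\infty$ coefficients are spanned by singular vectors of a compact transfer operator. We prove that in $d$ space dimensions its singular values satisfy $\sigma_n\le 2\exp(-c(n/\mathcal N)^{1/(d+1)})$, where $\mathcal N$ is explicit in the contrast, the time horizon and the geometry. The bound holds for systems and up to the boundary, and it is sharp in all these parameters simultaneously. The exponent $1/(d+1)$ is also the exact one for almost every convex combination of an arbitrary rough coefficient with that of the heat equation. Finally, we couple the local spaces so that the global error decays at the same rate in the full parabolic graph norm, with no inf-sup assumption.

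## 1. Previous results and what is new

Let $\omega\subset\omega^*\subset\mathbb R^d$. Consider solutions of $\partial_tu-\operatorname{div}(A(t,x)\nabla u)=0$ on $(0,T)\times\omega^*$ with zero initial value, and restrict them to $(0,T)\times\omega$.

Schleuß and Smetana [12] proved that this transfer operator is compact in the energy norms, so that its Kolmogorov $n$-width is the singular value $\sigma_{n+1}$. They observed fast decay numerically but proved no rate. They also bounded the error of a global partition of unity method by the local errors. That bound assumes a discrete inf-sup condition, and it measures the time derivative of the error only against the finite-dimensional test space.

For *elliptic* equations the widths are at most $C\exp(-cn^\beta)$ with the following exponents:

- any $\beta<1/(d+1)$, by Babuška and Lipton [1];
- $\beta=1/d$, by Ma [10];
- $\beta=1/(d-1)$, by Jin [7] and by Hauck, Ma and Peterseim [5]. Both use an energy determinant argument of Li and Wang [9].

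For *parabolic* equations with rough coefficients, the best comparable result I know is due to Boullé, Kim, Shi and Townsend [2]. They approximate Green's functions on separated space-time cylinders with rank $O(|\log\varepsilon|^{d+3})$, which corresponds to $\beta=1/(d+3)$. Koch, Rüland and Salo [8] prove upper bounds for related operators. They also obtain lower bounds for elliptic equations with Lipschitz coefficients from Carleman estimates, which are not available for $L^\infty$ coefficients.

This paper proves four results.

1. The parabolic upper bound holds with $\beta=1/(d+1)$ and explicit parameter dependence (Theorem 1).
2. The exponent and the parameter dependence are optimal (Theorem 2).
3. The exponent is exact for generic rough coefficients (Theorem 3). The proof uses no unique continuation.
4. A least-squares coupling converges globally at this rate, unconditionally and in the full graph norm (Theorem 4).

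The layer and determinant scheme in Theorem 1 is that of [5, 9]. The additional ingredient is a set of constraints in time, at a contrast-dependent spacing that Theorem 2 shows to be optimal. Theorem 3 borrows from Christiansen's work on resonances [3] the idea of spreading one good example through a holomorphic family. The coupling in Theorem 4 minimises the mismatch on overlaps, as in one-shot Schwarz methods [6].

## 2. Setting and statements

Let $\Omega\subset\mathbb R^d$, $d\ge1$, be a bounded Lipschitz domain, let $I=(0,T)$, and from now on put
$$\beta=\frac1{d+1}.$$
Functions take values in $\mathbb C^m$. Let $V=\{v\in H^1(\Omega):v=0\text{ on }\Sigma_D\}$ with the $H^1$ norm, where $\Sigma_D\subset\partial\Omega$ may be empty. Put
$$W=L^2(I;V)\cap H^1(I;V')\subset C(\bar I;L^2(\Omega)),\qquad W_0=\{w\in W:w(0)=0\}.$$

For $0<\alpha_0\le\alpha_1$, let $\mathcal M(\alpha_0,\alpha_1)$ be the class of measurable fields $A(t,x)$ of linear maps on $\mathbb C^{m\times d}$ such that
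$$\operatorname{Re}(A\xi\cdot\bar\xi)\ge\alpha_0|\xi|^2,\qquad \operatorname{Re}(A\xi\cdot\bar\xi)\ge\alpha_1^{-1}|A\xi|^2 .\tag{1}$$
This class is convex, and (1) implies $|A\xi|\le\alpha_1|\xi|$. For real symmetric $A$, condition (1) says that the eigenvalues lie in $[\alpha_0,\alpha_1]$. The contrast is $\kappa=\alpha_1/\alpha_0$. Write
$$a_t(u,v)=\int A\nabla u\cdot\nabla\bar v\,dx,\qquad e(u)=\operatorname{Re}(A\nabla u\cdot\nabla\bar u),\qquad E_D(u)=\int_{I\times D}e(u),$$
and write $\|\cdot\|_D$ for the $L^2(D)$ norm.

A *patch* is a pair of nonempty open sets $\omega\subset\omega^*\subsetneq\Omega$ with a number $0<\delta\le\operatorname{dist}(\omega,\Omega\setminus\omega^*)$. It is *interior* if $\overline{\omega^*}\subset\Omega$. A *cutoff* is a real Lipschitz function on $\Omega$ whose support has positive distance from $\Omega\setminus\omega^*$.

The local solution space $\mathcal H(\omega^*)$ consists of all $u$ with $\nabla u\in L^2(I\times\omega^*)$ such that, for every cutoff $\eta$,
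$$\eta u\in W_0,\qquad \langle(\eta u)',v\rangle+a_t(u,\eta v)=0\quad\text{for all }v\in V\text{ and a.e. }t.\tag{2}$$
It is a Hilbert space with norm $E_{\omega^*}^{1/2}$ (see Section 3). Define
$$\sigma_n=\sigma_n(A)=\sup_{\substack{U\subset\mathcal H(\omega^*)\\ \dim U=n}}\ \min_{u\in U\setminus\{0\}}\Big(\frac{E_\omega(u)}{E_{\omega^*}(u)}\Big)^{1/2}\le1 .$$
Theorem 1 gives $\sigma_n\to0$. Thus restriction to $I\times\omega$ is compact, with singular values $\sigma_n$ and $n$-width $\sigma_{n+1}$. The restrictions of the first $n$ right singular vectors span an optimal space.

In [12], local solutions are also required to lie in $L^\infty(I;L^2(\omega^*))$. Our upper bound passes to subspaces, and our lower bounds use only such functions. Hence Theorems 1–3 apply to the widths $\sqrt{\lambda_{n+1}}$ of [12]. For real $A$, the real and complex solution spaces give the same $\sigma_n$.

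**Theorem 1 (upper bound).** *For any patch put*
$$G=\{x\in\Omega:0<\operatorname{dist}(x,\omega)<\delta\},\qquad \mathcal N=m\,\kappa^{d/2}\,\frac{\alpha_1T}{\delta^2}\,\frac{|G|}{\delta^d}.$$
*Then for every $A\in\mathcal M(\alpha_0,\alpha_1)$ and every $n\ge1$,*
$$\sigma_n\le2\exp\big(-c\,(n/\mathcal N)^{\beta}\big).$$
*The constant $c>0$ depends only on $\Omega$. For interior patches it depends only on $d$.*

After a translation, every interior patch satisfies
$$\omega^*\subset\{x_1>0\},\qquad \omega\supset(b',b)\times(0,\ell)^{d-1}\tag{3}$$
for some $0<b'<b$ and $\ell>0$.

**Theorem 2 (sharpness).** *Let an interior patch satisfy (3). Let $A=a\,\mathrm{Id}$ with $a=\alpha_0+i\sqrt{\alpha_0\alpha_1-\alpha_0^2}$, so that $A\in\mathcal M(\alpha_0,\alpha_1)$. Then for all sufficiently large $n$,*
$$\sigma_n\ge\exp\big(-C_d\,(n/\mathcal N')^{\beta}\big),\qquad \mathcal N'=m\,\kappa^{d/2}\,\alpha_1T\,\ell^{d-1}b^{-d-1},$$
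*where $C_d$ depends only on $d$.*

The case $\kappa=1$ is the heat equation, so the exponent in Theorem 1 cannot be improved on any interior patch. For concentric cubes of sides $\ell$ and $\ell+2\delta$, with $\delta\le\ell$, we can take $b=2\delta$. Then $\mathcal N'$ and $\mathcal N$ agree up to factors depending only on $d$. Hence Theorem 1 is sharp simultaneously in $n,m,\kappa,\alpha_1T,\ell$ and $\delta$.

**Theorem 3 (generic rough coefficients).** *Fix an interior patch and any $A\in\mathcal M(\alpha_0,\alpha_1)$. For $\theta\in[0,1]$ put $A_\theta=(1-\theta)A+\theta\alpha_0\mathrm{Id}$.*

*(a) There are $c,C,n_0$, independent of $A$, such that for all $n\ge n_0$ and $y>0$ the bound $\sigma_n(A_\theta)\ge\exp(-yn^\beta)$ holds outside a set of $\theta$ of measure at most $Ce^{-cy}$.*

*(b) For every $\theta$ outside a set of Hausdorff dimension zero there is $C_\theta$ such that*
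$$\sigma_n(A_\theta)\ge e^{-C_\theta n^\beta}\ \text{ for infinitely many }n,\qquad \sigma_n(A_\theta)\ge e^{-C_\theta n^\beta\log\log n}\ \text{ for all large }n.$$
*Together with Theorem 1, this gives for these $\theta$*
$$\lim_{n\to\infty}\frac{\log\log(1/\sigma_n(A_\theta))}{\log n}=\frac1{d+1}.$$

For $\theta<1$ the coefficient $A_\theta$ is as rough as $A$, and it is real symmetric if $A$ is.

We turn to the global problem. Given $f\in L^2(I;V')$ and $u_0\in L^2(\Omega)$, Lions' theorem [4, Ch. XVIII] gives a unique $u\in W$ with
$$\langle u',v\rangle+a_t(u,v)=\langle f,v\rangle\quad(v\in V),\qquad u(0)=u_0.\tag{4}$$
It satisfies
$$\|u\|_W\le C(\alpha_0,\alpha_1,T)\big(\|f\|_{L^2(I;V')}+\|u_0\|_\Omega\big).\tag{5}$$
Neumann data are part of $f$, and Dirichlet data are removed by a lifting as in [12].

Call an open set $K\subset\Omega$ a *$(\rho,\Gamma)$-cell* if $\operatorname{diam}K\le\rho$, if $K$ contains a ball of radius $\rho/\Gamma$, and if $\inf_{c\in\mathbb C^m}\|v-c\|_K\le\Gamma\rho\|\nabla v\|_K$ whenever $\nabla v\in L^2(K)$.

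Take finitely many patches $(\omega_i,\omega_i^*)$ and Lipschitz functions $\psi_i\ge0$ on $\Omega$. Assume that, for some $H\le1$ and some $\Gamma$:

- each $\omega_i$ is an $(H,\Gamma)$-cell, and each point lies in at most $\Gamma$ of the sets $\omega_i^*$;
- $\sum_i\psi_i=1$, $\psi_i=0$ outside $\omega_i$, and $|\nabla\psi_i|\le\Gamma/H$.

Let $p_i$ solve (4) with $V$ replaced by $V_i=\{v\in V:v=0\text{ a.e. outside }\omega_i^*\}$ and with initial value $u_0|_{\omega_i^*}$. Let $\Lambda_i\subset\mathcal H(\omega_i^*)$ be finite-dimensional subspaces. For $w=(w_i)$ with $w_i\in p_i+\Lambda_i$, put
$$\widehat w=\sum_i\psi_iw_i,\qquad \mathcal J(w)=\sum_{i,j}\|w_i-w_j\|^2_{L^2(I;H^1(\omega_i\cap\omega_j))}.$$
Minimising $\mathcal J$ is a finite linear least-squares problem that couples only overlapping patches.

**Theorem 4 (global error).** *There is $C=C(d,\Gamma,\alpha_0,\alpha_1,T)$ such that every such $w$ satisfies*
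$$\|u-\widehat w\|_W\le CH^{-1}\mathcal J(w)^{1/2},\tag{6}$$
*and every minimiser $w$ of $\mathcal J$ satisfies*
$$\|u-\widehat w\|_W\le CH^{-2}\Big(\sum_i\min_{z\in\Lambda_i}E_{\omega_i}(u-p_i-z)\Big)^{1/2}.\tag{7}$$
*If each $\Lambda_i$ is spanned by the first $n$ right singular vectors, then, with $c$ and $\mathcal N_i$ from Theorem 1,*
$$\|u-\widehat w\|_W\le CH^{-2}\exp\big(-c\,(n/\max_i\mathcal N_i)^\beta\big)\big(\|f\|_{L^2(I;V')}+\|u_0\|_\Omega\big).\tag{8}$$

**Scope.** The lower bounds concern interior patches. The example showing that the power of $\kappa$ is optimal is complex, and I do not claim that this power is optimal among real symmetric coefficients. I do not know whether the exceptional set in Theorem 3 can be nonempty.

## 3. Proof of Theorem 1

### Coverings

There is $\Gamma=\Gamma(\Omega)$ such that, for each $0<\rho\le\operatorname{diam}\Omega$, the domain $\Omega$ is covered up to a null set by finitely many $(\rho,\Gamma)$-cells with overlap at most $\Gamma$.

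To see this, write $\Omega$ as a finite union of bi-Lipschitz images of the open unit cube. Divide the cube into congruent subcubes of side comparable to $\rho$, and take their images. The three cell properties are preserved by bi-Lipschitz maps, up to constants.

For an interior patch we only need cells inside $\omega^*$. There we use a grid of cubes of diameter $\rho$, so that $\Gamma=\Gamma(d)$. Unless stated otherwise, constants in this section depend only on $d$ and $\Gamma$.

### A Poincaré inequality on space-time cells

The use of weighted means in the next lemma is classical; see [2, 13].

**Lemma 5.** *Let $K\subset\omega^*$ be a $(\rho,\Gamma)$-cell. There is a linear map $u\mapsto\langle u\rangle_K$ from $\mathcal H(\omega^*)$ to $C(\bar I;\mathbb C^m)$, with $\langle u\rangle_K(0)=0$, that has the following property. If $J=(s,s')\subset I$ and $\langle u\rangle_K(s)=0$, then*
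$$\|u\|_{J\times K}^2\le C\Big(\frac{\rho^2}{\alpha_0}+\frac{\alpha_1|J|^2}{\rho^2}\Big)\int_{J\times K}e(u).$$

*Proof.* Choose a smooth real function $\varphi$, compactly supported in the ball inside $K$, with $\int\varphi=1$, $\|\varphi\|_K\le C\rho^{-d/2}$ and $\|\nabla\varphi\|_K\le C\rho^{-d/2-1}$. Put $\langle u\rangle_K(t)=\int u(t)\varphi\,dx$.

For every constant $c$ we have $\|u-\langle u\rangle_K\|_K\le(1+|K|^{1/2}\|\varphi\|_K)\|u-c\|_K$. Hence
$$\|u-\langle u\rangle_K\|_{J\times K}\le C\rho\|\nabla u\|_{J\times K}.$$
Apply (2) with $\eta=1$ on the support of $\varphi$, and with $v$ equal to $\varphi$ times a constant vector. This shows that $\langle u\rangle_K\in H^1(I)$, that it vanishes at $0$, and that
$$|\langle u\rangle_K'|\le C\rho^{-d/2-1}\|A\nabla u\|_K .$$
If $\langle u\rangle_K(s)=0$, integration in time gives $\|\langle u\rangle_K\|_{J\times K}\le C|J|\rho^{-1}\|A\nabla u\|_{J\times K}$. Add the two estimates and use (1). ∎

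Taking $J=I$ shows that $E_{\omega^*}^{1/2}$ is a norm. Covering the support of a cutoff $\eta$ by small cells and using (2) gives $\|\eta u\|_W\le C'E_{\omega^*}(u)^{1/2}$ with $C'$ independent of $u$. So (2) passes to limits, and $\mathcal H(\omega^*)$ is complete.

### Contraction across one layer

Fix an integer $M\ge1$ and put
$$\rho=\frac{\delta}{3M},\qquad\tau=\frac{\rho^2}{\sqrt{\alpha_0\alpha_1}},\qquad r(x)=\operatorname{dist}(x,\omega).$$
For $1\le j\le M$ define the following subsets of $\Omega$:
$$D_j=\{r<3j\rho\},\quad R_j=\{(3j-3)\rho<r<3j\rho\},\quad S_j=\{(3j-2)\rho<r<(3j-1)\rho\}.$$
Let $D_0=\omega$ and $E_j=E_{D_j}$. Then $D_M\subset\omega^*$ and $R_j\subset G\cap(D_j\setminus D_{j-1})$.

Take the covering by $(\rho,\Gamma)$-cells. Every cell that meets $S_j$ lies in $R_j$, so there are at most $C|R_j|\rho^{-d}$ such cells. Consider the linear conditions
$$\langle u\rangle_K(k\tau)=0\quad\text{for all cells $K$ meeting $S_j$ and all integers }1\le k<T/\tau.\tag{9}$$
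The number $N_j$ of scalar conditions is at most $Cm|R_j|\rho^{-d}T/\tau$. The sets $R_j$ are disjoint, and $\sqrt{\alpha_0\alpha_1}=\alpha_1\kappa^{-1/2}$. Therefore
$$N:=\sum_jN_j\le Cm|G|T\sqrt{\alpha_0\alpha_1}\,\rho^{-d-2}=C_1\,\mathcal N\kappa^{-(d+1)/2}M^{d+2}.\tag{10}$$

Let $u\in\mathcal H(\omega^*)$ satisfy (9) for a given $j$. The same condition for $k=0$ holds automatically. Apply Lemma 5 on each interval $(k\tau,(k+1)\tau)\cap I$ and sum over intervals and cells. Since $\alpha_1\tau^2/\rho^2=\rho^2/\alpha_0$, we get
$$\|u\|_{I\times S_j}^2\le C\rho^2\alpha_0^{-1}E_{R_j}(u).$$

Let $\eta=\min\{1,\max\{0,3j-1-r/\rho\}\}$. This cutoff equals $1$ on $D_{j-1}$, and $|\nabla\eta|\le\rho^{-1}\mathbf 1_{S_j}$ almost everywhere. Test (2) with $v=\eta u(t)$, integrate over $I$ and take real parts. The time derivative contributes $\frac12\|(\eta u)(T)\|_\Omega^2\ge0$. By (1),
$$E_{j-1}(u)\le\int\eta^2e(u)\le\frac2\rho\|A\nabla u\|_{I\times S_j}\|u\|_{I\times S_j}\le C_2\sqrt\kappa\,\big(E_j(u)-E_{j-1}(u)\big).$$
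Thus, on a subspace of codimension at most $N_j$,
$$E_{j-1}\le qE_j,\qquad q=\frac{C_2\sqrt\kappa}{1+C_2\sqrt\kappa}\le e^{-c_1/\sqrt\kappa},\qquad c_1=\frac1{1+C_2}.\tag{11}$$

### Determinants

Let $U\subset\mathcal H(\omega^*)$ have dimension $n$. We may assume that $E_0$ is positive definite on $U$, since otherwise the minimum in the definition of $\sigma_n$ is zero. Identify each form $E_j$ with its Gram matrix in one fixed basis of $U$.

The eigenvalues of $E_{j-1}$ relative to $E_j$ lie in $(0,1]$. By (11) and the min-max principle, at least $n-N_j$ of them are at most $q$. Hence $\det E_{j-1}/\det E_j\le q^{\,n-N_j}$; this is trivially true also when $N_j>n$. Multiplying over $j$ gives
$$\Big(\min_{U\setminus\{0\}}\frac{E_\omega}{E_{\omega^*}}\Big)^n\le\frac{\det E_0}{\det E_M}\le q^{\,nM-N}.$$

Now put $y=\sqrt\kappa\,(n/(2C_1\mathcal N))^\beta$ and $M=\lfloor y\rfloor$. If $M\ge1$, then (10) gives $N\le nM/2$, and so $\sigma_n\le q^{M/4}$. This inequality also holds if $M=0$. Consequently
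$$\sigma_n\le\exp\Big(-\frac{c_1(y-1)}{4\sqrt\kappa}\Big)\le e^{1/4}\exp\Big(-\frac{c_1}4\Big(\frac n{2C_1\mathcal N}\Big)^\beta\Big).\qquad∎$$

## 4. Proof of Theorem 2

We construct a large space of half-space solutions, none of which decays too much. Write $x=(x_1,x')$ and $a=|a|e^{i\chi}$. Then $|a|=\sqrt{\alpha_0\alpha_1}$, $\chi\in[0,\pi/2)$ and $\cos\chi=\kappa^{-1/2}$.

Let $\lambda$ be a large parameter. In this section $c$ and $C$ may depend on all the fixed data, but not on $\lambda$. Put
$$L=\frac{b\lambda}{\sqrt\kappa},\qquad\gamma=\frac{13L}T,\qquad\zeta_0=5|a|\lambda^2,\qquad p=\Big\lfloor\frac{T|a|\lambda^2}{4\pi}\Big\rfloor .$$
For large $\lambda$ we have $\gamma\le\alpha_0\lambda^2$.

**The solutions.** Let $Y$ be the space of functions
$$h(t)=\mathbf 1_{(0,T/2)}(t)\sum_{j=1}^pc_j\sin(2\pi jt/T),\qquad c_j\in\mathbb C^m .$$
They belong to $H^1(\mathbb R)$ and satisfy $\|h'\|\le\frac12|a|\lambda^2\|h\|$. Here and below, norms without subscript are in $L^2(\mathbb R)$.

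For $h\in Y$ put $g(t)=e^{(\gamma-i\zeta_0)t}h(t)$. Then $\|g\|_{H^1(\mathbb R)}\le C\lambda^2e^{\gamma T/2}\|h\|$.

Let $k\in(2\pi/\ell)\mathbb Z^{d-1}$ with $|k|\le\lambda$; if $d=1$, take only $k=0$. For $\operatorname{Re}s>0$, the number $z(s)=s/a+|k|^2$ avoids $(-\infty,0]$. Its principal square root is therefore holomorphic in $s$ and has positive real part. For $x_1>0$ define $w=w_{k,h}$ through its Laplace transform in time:
$$\widetilde w(s,x_1)=\widetilde g(s)\,e^{-x_1\sqrt{z(s)}}.$$
The exponential has modulus at most $1$, and $|\sqrt z|\le C\lambda(1+|s|)$. By the Paley–Wiener theorem, $w(\cdot,x_1)$ vanishes for $t\le0$ and is bounded in $H^1(\mathbb R)$ uniformly in $x_1$. Moreover,
$$\|\partial_1w(\cdot,x_1)\|^2+|k|^2\|w(\cdot,x_1)\|^2\le C\lambda^6e^{13L}\|h\|^2\qquad(x_1>0).\tag{12}$$
Since $s=a(z-|k|^2)$, the function $e^{ik\cdot x'}w(t,x_1)$ solves $\partial_tu=a\Delta u$ for $x_1>0$. It lies in $H^1(I\times\omega^*)$ and vanishes at $t=0$. So it belongs to $\mathcal H(\omega^*)$.

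**The symbol.** Let $s=\gamma-i\zeta$ with $|\zeta-\zeta_0|\le|a|\lambda^2$. Then
$$z=|k|^2+|a|^{-1}\big[\gamma\cos\chi-\zeta\sin\chi-i(\gamma\sin\chi+\zeta\cos\chi)\big].$$
Since $\gamma/|a|\le\lambda^2\kappa^{-1/2}$, we obtain
$$|z|\le8\lambda^2,\qquad 4\lambda^2\kappa^{-1/2}\le|\operatorname{Im}z|\le7\lambda^2\kappa^{-1/2}.$$
In particular $|z|\ge1$ for large $\lambda$. We claim that
$$\operatorname{Re}\sqrt z\le6\lambda\kappa^{-1/2}.\tag{13}$$
For $\kappa\le4$ this follows from $|z|\le8\lambda^2$. For $\kappa>4$ we have $\sin\chi\ge\sqrt3/2$, so $\operatorname{Re}z\le(\frac54-2\sqrt3)\lambda^2\le-\lambda^2$. Then $|\operatorname{Im}\sqrt z|\ge\lambda$, and (13) follows from $|\operatorname{Im}z|=2\operatorname{Re}\sqrt z\,|\operatorname{Im}\sqrt z|$.

**The lower bound.** We have $\widetilde g(\gamma-i\zeta)=\int e^{i(\zeta-\zeta_0)t}h(t)\,dt$. By the bound on $h'$ and Chebyshev's inequality, at least three quarters of the squared $L^2$ norm of this function lies in $|\zeta-\zeta_0|\le|a|\lambda^2$. Plancherel's theorem and (13) give, for $0<x_1<b$,
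$$\int_0^\infty e^{-2\gamma t}|\partial_1w|^2\,dt\ge\tfrac34e^{-12L}\|h\|^2 .$$
By (12), the part of this integral over $t>T$ is at most $C\lambda^6e^{-13L}\|h\|^2$. Hence, for large $\lambda$,
$$\int_0^T|\partial_1w(t,x_1)|^2\,dt\ge\tfrac12e^{-12L}\|h\|^2\qquad(0<x_1<b).\tag{14}$$

Now let $u=\sum_ke^{ik\cdot x'}w_{k,h_k}$ with arbitrary $h_k\in Y$. The exponentials are orthogonal on every translate of $(0,\ell)^{d-1}$, and $\omega^*$ is bounded. So (3), (12) and (14) give
$$E_\omega(u)\ge ce^{-12L}\sum_k\|h_k\|^2,\qquad E_{\omega^*}(u)\le C\lambda^6e^{13L}\sum_k\|h_k\|^2 .$$
Thus $E_\omega\ge e^{-26L}E_{\omega^*}$ on this space for large $\lambda$. The map $(h_k)\mapsto u$ is injective, so the dimension of the space is at least
$$c_d\,mT|a|\lambda^2(\ell\lambda)^{d-1}=c_d\,\mathcal N'L^{d+1},$$
where $c_d$ depends only on $d$. Given a large $n$, choose $\lambda$ so that the right side equals $n$. Then $\sigma_n\ge e^{-13L}$, which is the assertion. ∎

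## 5. Proof of Theorem 3

We need a form of Cartan's estimate.

**Lemma 6.** *Let $\mathcal U\subset\mathbb C$ be a bounded simply connected domain containing $[0,1]$. Let $\nu$ be a Borel measure on $[0,1]$ with $\nu(S)\le C_0(\operatorname{diam}S)^s$ for some $s>0$ and all Borel sets $S$. There are $c,C>0$ with the following property. If $F$ is holomorphic on $\mathcal U$, $|F|\le1$, and $|F(1)|\ge e^{-Q}$ with $Q>0$, then*
$$\int|F|^{-c/Q}\,d\nu\le C.$$

*Proof.* Map $\mathcal U$ conformally onto the unit disc, sending $1$ to $0$. This map is bi-Lipschitz on $[0,1]$. We may therefore work in the disc, with $|F(0)|\ge e^{-Q}$ and with $\nu$ supported in $\{|z|\le r\}$ for some $r<1$. The growth condition on $\nu$ gives
$$\sup_{z_0\in\mathbb C}\int\big(2/|z-z_0|\big)^{s/2}\,d\nu(z)\le C.\tag{15}$$

Put $r'=(1+r)/2$. Let $z_1,\dots,z_k$ be the zeros of $F$ in $|z|<r'$, with multiplicity, and let $B$ be their Blaschke product. The maximum principle gives $|F/B|\le1$. Hence $e^{-Q}\le|B(0)|\le(r')^k$, so $k\le Q/\log(1/r')$.

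The function $-\log|F/B|$ is nonnegative and harmonic in $|z|<r'$, and it is at most $Q$ at $0$. By Harnack's inequality,
$$|F(z)|^{-1}\le e^{CQ}\prod_{i=1}^k\frac2{|z-z_i|}\qquad(|z|\le r).$$
Take $c=\frac s2\log(1/r')$. If $k=0$ we are done. Otherwise $c/Q\le s/(2k)$, and each factor in the product is at least $1$. The inequality of arithmetic and geometric means gives
$$|F(z)|^{-c/Q}\le\frac Ck\sum_{i=1}^k\big(2/|z-z_i|\big)^{s/2}.$$
Now use (15). ∎

**Step 1: continuation of heat solutions.** Apply the construction of Section 4 to the coefficient $A_1=\alpha_0\mathrm{Id}$. For $n\ge n_0$ it gives an $n$-dimensional space $U_n\subset H^1(I\times\omega^*)$ of solutions with zero initial value such that
$$\|\nabla u\|_{I\times\omega}\ge e^{-Cn^\beta}\|\nabla u\|_{I\times\omega^*}\qquad(u\in U_n).\tag{16}$$

Let $\mathcal U=\{\theta\in\mathbb C:\operatorname{dist}(\theta,[0,1])<1/(4\kappa)\}$. We have $\|A-\alpha_0\mathrm{Id}\|\le2\alpha_1$. So, for $\theta\in\mathcal U$,
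$$\operatorname{Re}(A_\theta\xi\cdot\bar\xi)\ge\tfrac12\alpha_0|\xi|^2,\qquad\|A_\theta-\alpha_0\mathrm{Id}\|\le3\alpha_1 .$$
By Lions' theorem, $\partial_t-\operatorname{div}A_\theta\nabla$ is an isomorphism
$$\{v\in L^2(I;H^1_0(\omega^*))\cap H^1(I;H^{-1}(\omega^*)):v(0)=0\}\longrightarrow L^2(I;H^{-1}(\omega^*)).$$
It is affine in $\theta$, so its inverse is holomorphic on $\mathcal U$.

For $u\in U_n$, let $v_\theta$ be the solution in this space of
$$\partial_tv_\theta-\operatorname{div}(A_\theta\nabla v_\theta)=\operatorname{div}\big((A_\theta-\alpha_0\mathrm{Id})\nabla u\big),$$
and put $\mathcal S_\theta u=u+v_\theta$. Then $\mathcal S_\theta u\in C(\bar I;L^2(\omega^*))$ is a local solution for $A_\theta$ with zero initial value, and $\mathcal S_1u=u$. Testing with $v_\theta$ gives $\|\nabla v_\theta\|_{I\times\omega^*}\le6\kappa\|\nabla u\|_{I\times\omega^*}$. Hence
$$\|\nabla\mathcal S_\theta u\|_{I\times\omega^*}\le7\kappa\|\nabla u\|_{I\times\omega^*}.\tag{17}$$

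**Step 2: a holomorphic determinant.** Choose a basis $u_1,\dots,u_n$ of $U_n$ whose gradients are orthonormal in $L^2(I\times\omega^*)$. Choose an $L^2(I\times\omega)$-orthonormal basis $g_1,\dots,g_n$ of the space $\nabla U_n|_{I\times\omega}$. Define
$$B_n(\theta)=\Big[\tfrac1{7\kappa}(\nabla\mathcal S_\theta u_j,g_k)_{L^2(I\times\omega)}\Big]_{k,j=1}^n,\qquad F_n=\det B_n .$$
By (17) and Bessel's inequality, $\|B_n(\theta)\|\le1$. By (16), every singular value of $B_n(1)$ is at least $(7\kappa)^{-1}e^{-Cn^\beta}$. So $F_n$ is holomorphic on $\mathcal U$, and
$$|F_n|\le1,\qquad|F_n(1)|\ge e^{-Cn^{1+\beta}}.\tag{18}$$

**Step 3: comparison with $\sigma_n$.** Let $\theta\in[0,1]$, and let $s_n$ be the $n$-th largest singular value of $B_{2n}(\theta)$. All its singular values are at most $1$, so $|F_{2n}(\theta)|\le s_n^{\,n}$.

Suppose $s_n>0$. There is an $n$-dimensional subspace of $U_{2n}$ on which
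$$\|\nabla\mathcal S_\theta u\|_{I\times\omega}\ge7\kappa s_n\|\nabla u\|_{I\times\omega^*}\ge s_n\|\nabla\mathcal S_\theta u\|_{I\times\omega^*}.$$
Its image under $\mathcal S_\theta$ is an $n$-dimensional space of local solutions for $A_\theta\in\mathcal M(\alpha_0,\alpha_1)$. Passing to energies gives $\sigma_n(A_\theta)\ge\kappa^{-1/2}s_n$, which is trivially true also when $s_n=0$. Thus
$$\sigma_n(A_\theta)\ge e^{-X_n(\theta)n^\beta},\qquad X_n=\frac{\log\kappa}{2n^\beta}+\frac{\log(1/|F_{2n}|)}{n^{1+\beta}}\in[0,\infty].\tag{19}$$

**Step 4: conclusion.** By (18) and Lemma 6, for every measure $\nu$ as in that lemma there are $c,C>0$ with
$$\int e^{cX_n}\,d\nu\le C\qquad(n\ge n_0).\tag{20}$$
These constants do not depend on $A$. Taking Lebesgue measure and using Markov's inequality proves (a).

For (b), let $Z$ be the Borel set of those $\theta\in[0,1]$ for which
$$\liminf_{j\to\infty}X_{2^j}(\theta)=\infty\qquad\text{or}\qquad\limsup_{j\to\infty}\frac{X_{2^j}(\theta)}{\log j}=\infty .$$
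By (20) and Fatou's lemma, the first condition holds only on a $\nu$-null set. Also $\nu\{X_{2^j}>(2/c)\log j\}\le Cj^{-2}$, so by the Borel–Cantelli lemma the same is true of the second. Hence $\nu(Z)=0$ for every $\nu$ as in Lemma 6.

By Frostman's lemma [11, Theorem 8.8], every Borel set of positive Hausdorff dimension carries a nonzero measure of this kind. Therefore $Z$ has dimension zero.

For $\theta\notin Z$, (19) gives the first bound in (b) along a subsequence of the powers of two. The second bound follows from (19) and from $\sigma_n\ge\sigma_{2^j}$ for $2^{j-1}<n\le2^j$. ∎

## 6. Proof of Theorem 4

If $\eta$ is a cutoff for $\omega_i^*$, multiplication by $\eta$ maps $V$ boundedly into $V_i$. Hence both $y=u$ and $y=p_i$ satisfy
$$\eta y\in W,\qquad(\eta y)(0)=\eta u_0,\qquad\langle(\eta y)',v\rangle+a_t(y,\eta v)=\langle f,\eta v\rangle\quad(v\in V).\tag{21}$$
It follows that $u-p_i\in\mathcal H(\omega_i^*)$, and that (21) also holds for every $y=w_i\in p_i+\Lambda_i$.

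**Proof of (6).** Each $\psi_i$ is a cutoff for $\omega_i^*$. Use (21) with $y=w_i$ and $\eta=\psi_i$, and sum over $i$. This gives $\widehat w\in W$ and $\widehat w(0)=u_0$. The residual $\mathcal R(v)=\langle\widehat w',v\rangle+a_t(\widehat w,v)-\langle f,v\rangle$ equals
$$\sum_i\big[a_t(\psi_iw_i,v)-a_t(w_i,\psi_iv)\big]=\sum_i\int A(w_i\otimes\nabla\psi_i)\cdot\nabla\bar v-A\nabla w_i\cdot(\bar v\otimes\nabla\psi_i).$$
Put $w_{ij}=w_i-w_j$. Since $\sum_j\psi_j=1$ and $\sum_i\nabla\psi_i=0$,
$$\mathcal R(v)=\sum_{i,j}\int_{\omega_i\cap\omega_j}\psi_j\Big[A(w_{ij}\otimes\nabla\psi_i)\cdot\nabla\bar v-A\nabla w_{ij}\cdot(\bar v\otimes\nabla\psi_i)\Big].$$
Each point lies in at most $\Gamma^2$ of the sets $\omega_i\cap\omega_j$. The Cauchy–Schwarz inequality therefore gives
$$\|\mathcal R\|_{L^2(I;V')}\le\alpha_1\Gamma^2H^{-1}\mathcal J(w)^{1/2}.$$
Applying (5) to $\widehat w-u\in W_0$ proves (6).

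**Proof of (7).** For every admissible $w$ we have $u-w_i\in\mathcal H(\omega_i^*)$. Lemma 5 with $K=\omega_i$ and $J=I$ gives
$$\mathcal J(w)\le4\Gamma\sum_i\|u-w_i\|^2_{L^2(I;H^1(\omega_i))}\le CH^{-2}\sum_iE_{\omega_i}(u-w_i).$$
Minimise the right side over each $w_i$ separately. The result bounds $\min\mathcal J$, and (6) then gives (7).

**Proof of (8).** For the optimal spaces,
$$\min_{z\in\Lambda_i}E_{\omega_i}(u-p_i-z)\le\sigma_{n+1,i}^2\,E_{\omega_i^*}(u-p_i).$$
Let $g\in L^2(I;V)$ be the Riesz representative of $f$. Then $\|f\|_{L^2(I;V_i')}\le\|g\|_{L^2(I;H^1(\omega_i^*))}$. Estimate (5) holds on $V_i$ with the same constant. Using it for $p_i$ and for $u$, together with the overlap bound, we obtain
$$\sum_iE_{\omega_i^*}(u-p_i)\le C\big(\|f\|^2_{L^2(I;V')}+\|u_0\|_\Omega^2\big).$$
Now (8) follows from (7) and Theorem 1. ∎

## References

1. I. Babuška, R. Lipton, Optimal local approximation spaces for generalized finite element methods with application to multiscale problems, *Multiscale Model. Simul.* 9 (2011), 373–406.
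2. N. Boullé, S. Kim, T. Shi, A. Townsend, Learning Green's functions associated with time-dependent partial differential equations, *J. Mach. Learn. Res.* 23 (2022); arXiv:2204.12789.
3. T. Christiansen, Several complex variables and the distribution of resonances in potential scattering, *Comm. Math. Phys.* 259 (2005), 711–728.
4. R. Dautray, J.-L. Lions, *Mathematical Analysis and Numerical Methods for Science and Technology*, Vol. 5, Springer, 1992.
5. M. Hauck, C. Ma, D. Peterseim, Local approximation of $A$-harmonic functions and the super-localization conjecture, arXiv:2610.25230 (2026).
6. A. Iollo, G. Sambataro, T. Taddei, A one-shot overlapping Schwarz method for component-based model reduction: application to nonlinear elasticity, *Comput. Methods Appl. Mech. Engrg.* 404 (2023), 115786.
7. Jin (2026), proof of the elliptic rate $\exp(-cn^{1/(d-1)})$, cited here as reported in [5].
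8. H. Koch, A. Rüland, M. Salo, On instability mechanisms for inverse problems, *Ars Inveniendi Analytica* (2021; revised 2025); arXiv:2012.01855.
9. P. Li, J. Wang, Counting dimensions of $L$-harmonic functions, *Ann. of Math.* 152 (2000), 645–658.
10. C. Ma, A unified framework for multiscale spectral generalized FEMs and low-rank approximations to multiscale PDEs, *Found. Comput. Math.* 26 (2026), 1699–1758; arXiv:2311.08761.
11. P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*, Cambridge University Press, 1995.
12. J. Schleuß, K. Smetana, Optimal local approximation spaces for parabolic problems, *Multiscale Model. Simul.* 20 (2022); arXiv:2012.02759.
13. M. Struwe, On the Hölder continuity of bounded weak solutions of quasilinear parabolic systems, *Manuscripta Math.* 35 (1981), 125–145.
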